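\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sB}{\mathsf{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Uniformly Efficient Estimation of an Arbitrary Drift Matrix\\ for Ornstein--Uhlenbeck Processes with Heavy Tails}
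\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $d$-dimensional L\'evy-driven Ornstein--Uhlenbeck process with a non-degenerate Gaussian part is observed continuously up to a large time $T$. Nothing is assumed about its drift matrix. If the jumps have infinite variance in every direction, we show that an explicit penalized likelihood estimator, studentized by the observed information, is asymptotically standard normal uniformly over all $d\times d$ matrices, and that it attains the local asymptotic minimax bound at each of them. The ordinary maximum likelihood estimator is uniformly asymptotically normal on the non-explosive matrices if and only if this infinite variance condition holds, and it can fail for explosive ones. Finally, a consistent estimator of an unrestricted drift matrix exists if and only if the jumps span a subspace of codimension at most one.
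\end{abstract}

\section{Introduction, motivation, previous results}

This paper is about the estimation of the matrix $A\in\bR^{d\times d}$ in the equation
\begin{equation}\label{e:X}
X_t=X_0+\int_0^t AX_s\,\di s+Z_t,\quad t\geq 0,
\end{equation}
from a continuous record of $X$ on $[0,T]$, $T\to\infty$. The noise $Z$ is a L\'evy process with a non-degenerate Gaussian part, so that a likelihood is available. The matrix $A$ may have stable, neutral and explosive eigenvalues in any combination, with any multiplicities and any Jordan structure.

Our starting point is the work of \cite{GPR}. For $d=1$, $A<0$ and a L\'evy measure with a regularly varying tail of index $-\alpha$, $\alpha\in(0,2)$, they proved local asymptotic mixed normality at a rate of order $T^{1/\alpha}$, up to a slowly varying factor, and the efficiency of the maximum likelihood estimator (MLE). Ergodic models with finite variance are treated by \cite{Mai} and \cite{GLM}, and in high dimension by \cite{DJ}. For stable noise on a bounded time interval see \cite{KM}.

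These results on long records assume that the system is stable. Often this is the very thing one wants to learn from the data, and then one needs a method that is valid for every $A$. With light-tailed noise there are two classical obstacles.

The first is the imaginary axis. On it and near it, the studentized MLE has non-Gaussian limits of Dickey--Fuller type, see \cite{Feigin}, \cite{ChanWei} and \cite[Chapter 8.1]{Hoepfner}. Tests that ignore this can be badly distorted \citep{Elliott}. Uniformly valid procedures for scalar autoregressions are due to \cite{Mikusheva}, \cite{MP} and \cite{ALZ}. For vector autoregressions, \cite{HD} obtained uniform results under restrictions on the eigenvalues and on the Jordan structure.

The second obstacle is an explosive eigenvalue with several eigenvectors. In this case least squares is not even consistent, see \cite{Anderson}, \cite{Nielsen}, \cite{PM} and \cite{SR}.

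It is known that infinite variance can remove the first obstacle in scalar autoregressions. At or near unit roots, robust estimators are then mixed normal, see \cite{Knight}, \cite{CG} and \cite{SZ}. We are not aware of a result, for any kind of noise, that gives efficient and uniformly valid inference on the whole space of drift matrices.

\medskip

We prove that heavy tails remove both obstacles. The only condition on the jumps is that their variance be infinite in every direction. No regular variation is needed, and not even a logarithmic moment. We add to the log-likelihood one half of the log-determinant of the controllability Gramian. The maximizer of this criterion is, after studentization, asymptotically standard normal \emph{uniformly over all of} $\bR^{d\times d}$, and it is efficient at every point. Hence the usual $t$- and $\chi^2$-procedures are valid without any preliminary test for unit roots, cointegration or explosion, and without knowledge of the L\'evy measure.

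Two further theorems show what the jumps contribute. The ordinary MLE is uniformly asymptotically normal on the non-explosive matrices exactly when our condition holds. A consistent estimator of an unrestricted $A$ exists exactly when at most one direction is free of jumps. In particular, for Brownian noise and $d\geq2$ the second obstacle defeats every estimator, not only least squares.

The penalty has several relatives: the bias reduction of \cite{Firth}, the Jeffreys prior for autoregressions of \cite{Phillips}, and the Jacobian in the likelihood of a non-causal autoregression \citep{BDLR,ACD}. Solving the explosive modes backwards in time is the device of \cite{Nielsen} and \cite{PM}, and bounding a Gram matrix from below block by block is familiar from \cite{SMTJR}. The new ingredients are estimates whose constants depend on the dimension alone, a global quadratic bound for the penalty obtained from Girsanov's formula, and a decoupling argument for the explosive modes.

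We do not treat discrete observations. We also leave open whether some other estimator can be uniformly asymptotically normal when the jumps have finite variance.

\section{Setting and the main results}

Let $Z_t=bt+\sigma W_t+J_t$. Here $b\in\bR^d$, $W$ is a standard $d$-dimensional Brownian motion, and
\begin{equation}
J_t=\int_0^t\int_{|z|\leq1}z\,\tilde N(\di z,\di s)+\int_0^t\int_{|z|>1}z\,N(\di z,\di s),
\end{equation}
where $N$ is an independent Poisson random measure with L\'evy measure $\nu$ and $\tilde N$ is its compensated version. The process $X$ solves \eqref{e:X} with a non-random $X_0$; an independent random initial value is covered by conditioning. The matrix $A$ is the parameter of interest and $b$ is a nuisance parameter.

For matrices we write $\langle H,H'\rangle=\tr(H^\top H')$, $|H|^2=\langle H,H\rangle$ and $|H|_S^2=\tr(HSH^\top)$. Inequalities between symmetric matrices refer to quadratic forms. Cholesky factors are lower triangular with a positive diagonal. For a function $\xi$ on $[0,T]$ we denote its time average by $\bar\xi$ and put $\xi^\circ=\xi-\bar\xi$. A limit holds \emph{uniformly} over a set of parameters if it holds along every sequence of parameters from this set.

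\smallskip\noindent
\textbf{A}$_\sigma$: The matrix $\Sigma=\sigma\sigma^\top$ is positive definite. We take $\sigma$ to be its Cholesky factor.

\smallskip
The matrix $\Sigma$ can be read off from the quadratic variation of $X$. Put $X^c=X-X_0-J$.

\begin{prp}
Under \emph{\textbf{A}}$_\sigma$ the laws of $(X_t)_{t\leq T}$ for different $(A,b)$ are equivalent. The log-likelihood with respect to $(0,0)$ is
\begin{equation}\label{e:lik}
\int_0^T\big\langle\Sigma^{-1}(b+AX_t),\di X^c_t\big\rangle-\frac12\int_0^T|\sigma^{-1}(b+AX_t)|^2\,\di t .
\end{equation}
\end{prp}
\begin{proof}
This is Girsanov's theorem, see \cite[Theorem III.5.34]{JS}.
\end{proof}

Maximization over $b$ leaves, up to a term free of $A$, the function
\begin{equation}
l_T(A)=\langle\Sigma^{-1}A,S_T\rangle-\tfrac12|\sigma^{-1}A|^2_{G_T},\quad
S_T=\int_0^T\di X^c_t\,(X^\circ_t)^\top,\quad G_T=\int_0^TX_t^\circ(X_t^\circ)^\top\di t.
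\end{equation}
Adding a linear function of time to $X^c$ does not change $S_T$, so $S_T$ can be computed without knowing $\nu$. The observed information $G_T$ is a.s.\ positive definite. Let $L_T$ be its Cholesky factor. The MLE is $\hat A_T=S_TG_T^{-1}$.

Introduce the forward and backward Gramians
\begin{equation}
\Gamma_t^\pm(A)=\int_0^t\ex^{\pm As}\,\Sigma\,\ex^{\pm A^\top s}\,\di s .
\end{equation}
Our estimator $\tilde A_T$ is any measurable maximizer over $\bR^{d\times d}$ of
\begin{equation}\label{e:pen}
l_T(A)+p_T(A),\qquad p_T(A)=\tfrac12\ln\det\Gamma_T^+(A).
\end{equation}
It exists because $p_T$ is continuous and bounded above by $dT|A|+\text{const}$. Our tail assumption is the following.

\smallskip\noindent
\textbf{A}$_\nu$: $\int\langle u,z\rangle^2\,\nu(\di z)=\infty$ for every $u\in\bR^d\setminus\{0\}$.

\smallskip
Given linearly independent matrices $C_1,\dots,C_q$, let $D_T$ be the Cholesky factor of the $q\times q$ matrix with entries $\tr(C_i^\top\Sigma C_jG_T^{-1})$. The studentized error of an estimator $\check A_T$ in the contrasts $\langle C_i,A\rangle$ is
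\begin{equation}
\mathbf t(\check A_T)=D_T^{-1}\big(\langle C_i,\check A_T-A\rangle\big)_{i\leq q}.
\end{equation}
Thus $|\mathbf t|^2$ is the Wald statistic. Let $\cN$ be a $d\times d$ matrix with independent standard Gaussian entries. Here is our main theorem.

\begin{thm}\label{t:main}
Assume \emph{\textbf{A}}$_\sigma$ and \emph{\textbf{A}}$_\nu$, and let $R>0$. Then
\begin{equation}
\Law\big(\mathbf t(\tilde A_T)\big)\to N(0,I_q),\quad T\to\infty,
\end{equation}
uniformly over all $A\in\bR^{d\times d}$, all $|b|+|X_0|\leq R$ and all linearly independent $C_1,\dots,C_q$. In particular, with the same uniformity,
\begin{equation}\label{e:N}
\Law\big(\sigma^{-1}(\tilde A_T-A)L_T\big)\to\Law(\cN).
\end{equation}
\end{thm}

The proof rests on a lower bound for the observed information which holds for all $A$ and $T$. It involves the parallel sum of the two Gramians,
\begin{equation}
\Lambda_t(A)=\big(\Gamma_t^+(A)^{-1}+\Gamma_t^-(A)^{-1}\big)^{-1}.
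\end{equation}
For $d=1$ one finds $\Lambda_t(A)=\sigma^2\tanh(At)/(2A)$. Put $\Sigma_\rho=\int_{1<|z|\leq\rho}zz^\top\nu(\di z)$.

\begin{thm}\label{t:G}
Assume \emph{\textbf{A}}$_\sigma$. There are $c,C,\gamma>0$, depending only on $d$, with the following property. If $\kappa>0$, $\rho>1$ and an integer $k\geq1$ satisfy $\Sigma_\rho\geq\kappa\Sigma$ and $\rho^2\|\Sigma_\rho^{-1}\|\leq T/k$, then for all $A$, $b$ and $X_0$
\begin{equation}
\P\big(G_T\geq c\,k^{-\gamma}\kappa\,T\Lambda_T(A)\big)\geq1-C/k .
\end{equation}
\end{thm}

The estimator $\tilde A_T$ is efficient at every matrix. Under regular variation, the rate found by \cite{GPR} is achieved on every bounded set of matrices.

\begin{cor}\label{c:eff}
Assume \emph{\textbf{A}}$_\sigma$ and \emph{\textbf{A}}$_\nu$.

\noindent 1. Let $w\geq0$ be a bounded continuous function on $\bR^{d\times d}$ with symmetric convex sublevel sets. For every $X_0$, $A_0$, $b_0$ and $\delta>0$, and all estimators $\check A_T$, even those that use $\nu$,
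\begin{equation}
\liminf_{T\to\infty}\ \sup_{|A-A_0|+|b-b_0|\leq\delta}\E\, w\big(\sigma^{-1}(\check A_T-A)L_T\big)\geq\E\, w(\cN).
\end{equation}
For $\tilde A_T$ the supremum converges to $\E\, w(\cN)$.

\noindent 2. Suppose that $\bar\nu(\rho)=\nu(|z|>\rho)$ is regularly varying with index $-\alpha$, $\alpha\in(0,2)$, and that $\Sigma_\rho\geq c_0\rho^2\bar\nu(\rho)I$ for some $c_0>0$ and all large $\rho$. Let $\varphi_T\to 0$ satisfy $T\bar\nu(1/\varphi_T)\to1$. Then $\tilde A_T-A=O_\P(\varphi_T)$ uniformly over bounded sets of $(A,b,X_0)$.
\end{cor}

Call $A$ \emph{non-explosive} if none of its eigenvalues has a positive real part. For such matrices the penalty can be dropped, and the tail assumption is sharp.

\begin{thm}\label{t:mle}
Assume \emph{\textbf{A}}$_\sigma$. Then $\Law(\mathbf t(\hat A_T))\to N(0,I_q)$ uniformly over all non-explosive $A$, all $b$, $X_0$ and all systems of contrasts if and only if \emph{\textbf{A}}$_\nu$ holds.
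\end{thm}

For explosive matrices the penalty is needed.

\begin{exa}\label{x:mle}
Let $d\geq2$, $\Sigma=I$, $b=X_0=0$ and $A=\lambda I$ with $\lambda>0$. Let $J$ be rotation invariant and $\alpha$-stable with $\alpha\in(1,2)$. Then $|(\hat A_T-A)L_T|\to\infty$ in probability. Hence the coverage probability of the Wald ellipsoid centred at the MLE tends to zero.
\end{exa}

The last theorem determines when $A$ can be estimated at all. Let $\cV$ be the linear span of the support of $\nu$.

\begin{thm}\label{t:cons}
Assume \emph{\textbf{A}}$_\sigma$, let $X_0=0$, and let $\nu$ be known. There is an estimator that converges to $A$ in probability for every $(A,b)\in\bR^{d\times d}\times\bR^d$ if and only if $\dim\cV\geq d-1$.
\end{thm}

Section \ref{s:aux} collects the tools, and Section \ref{s:proofs} contains the proofs.

\section{Auxiliary results}\label{s:aux}

The substitution $X\mapsto\sigma^{-1}X$, $A\mapsto\sigma^{-1}A\sigma$, $C_i\mapsto\sigma^\top C_i(\sigma^\top)^{-1}$ changes $p_T$ by a constant. It preserves $\mathbf t$ and the matrix in \eqref{e:N}. From now on we therefore take $\Sigma=I$. Unless stated otherwise, constants $c,C$ depend only on $d$.

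We drop the argument $A$ from $\Gamma^\pm_t$ and $\Lambda_t$. The formula
\begin{equation}\label{e:var}
u^\top\Lambda_tu=\min_{u_1+u_2=u}\big(u_1^\top\Gamma_t^+u_1+u_2^\top\Gamma^-_tu_2\big)
\end{equation}
shows that $\Lambda_t$ increases with $t$. The first lemma separates the explosive modes from the others, with constants that do not involve spectral gaps or condition numbers.

\begin{lem}\label{l:green}
For every $A$ and $\ell>0$ there is a real spectral projection $P$ of $A$ such that the eigenvalues of $A$ on the range of $P$ have positive real parts, and the Green function
\begin{equation}
K(t)=\ex^{At}(I-P),\quad t\geq0,\qquad K(t)=-\ex^{At}P,\quad t<0,
\end{equation}
satisfies
\begin{equation}\label{e:green}
\Lambda_{2\ell}\leq\int_{-2\ell}^{2\ell}K(t)K(t)^\top\di t\leq C\Lambda_\ell .
\end{equation}
Every eigenvalue with real part larger than $d\ln2/\ell$ belongs to the range of $P$.
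\end{lem}
\begin{proof}
Put $\tau=\ell/d$ and $B=\ex^{A\tau}$, and let $\mu_1,\dots,\mu_d$ be the eigenvalues of $B$. There is $r\in[1,2]$ at distance at least $1/(2d+2)$ from all $|\mu_i|$. Let $P$ be the spectral projection for the eigenvalues with $|\mu_i|>r$. The assertions about eigenvalues are clear.

Let $\chi(w)=\det(w-B)$ and $m=\prod_i(1+|\mu_i|)$. The coefficients of $\chi$ are bounded by $m$, and $|\chi(w)|\geq cm$ on the circle $|w|=r$. Write $(\chi(w)-\chi(z))/(w-z)=\sum_{i<d}a_i(w)z^i$. By the Cayley--Hamilton theorem,
\begin{equation}
(w-B)^{-1}=\sum_{i=0}^{d-1}\frac{a_i(w)}{\chi(w)}B^i,\qquad \Big|\frac{a_i(w)}{\chi(w)}\Big|\leq C\quad\text{for }|w|=r.
\end{equation}
For every integer $j$ the residue theorem gives
\begin{equation}
K(j\tau)=\frac1{2\pi\mathrm i}\oint_{|w|=r}w^j(w-B)^{-1}\,\di w .
\end{equation}
Hence for $|j|\leq3d$ the matrix $K(j\tau)$ is a linear combination of $I,B,\dots,B^{d-1}$ with coefficients bounded by $C$.

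Further, $B^dK(j\tau)$ equals $K((j+d)\tau)-B^{j+d}$ if $-d\leq j<0$, and $K((j+d)\tau)$ otherwise. So for $|j|\leq2d$ the matrix $K(j\tau)$ is also a combination of $B^{-d},\dots,B^{-1}$ with bounded coefficients.

Denote the integral in \eqref{e:green} by $\Phi$. Since $K(j\tau+s)=K(j\tau)\ex^{As}$ for $0\leq s<\tau$, the two representations give $\Phi\leq C\Gamma^+_\ell$ and $\Phi\leq C\Gamma_\ell^-$. On the other hand, \eqref{e:var} with $u_2=P^\top u$ gives $\Phi\geq\Lambda_{2\ell}>0$. Inverting the two upper bounds and adding them, we obtain $2C\Phi^{-1}\geq\Lambda_\ell^{-1}$.
\end{proof}

The next inequality is a simple form of a Tur\'an type inequality of \cite{Kos}.

\begin{lem}\label{l:kos}
Let a vector function $f$ solve a scalar linear differential equation of order $n$ with constant coefficients, whose characteristic roots $\lambda_j$ have non-positive real parts. Then
\begin{equation}
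|f(s)|^2\leq \frac{C_n}{s}\int_0^s|f(t)|^2\,\di t,\quad s>0,
\end{equation}
where $C_n$ depends only on $n$.
\end{lem}
\begin{proof}
The coefficients of $\prod_j(z-\ex^{\lambda_j\tau})$ are bounded by $2^n$ for all $\tau>0$, and they define a recurrence for the values of $f$ at step $\tau$. Thus $|f(s)|\leq2^n\sum_{i=1}^n|f(s-i\tau)|$. Square this and integrate over $\tau\in(0,s/n)$.
\end{proof}

Let $U_t=\int_0^t\ex^{A(t-s)}\di W_s$. The vector $\ex^{-A(h-t)}U_h$ is the sum of $U_t$ and an independent Gaussian vector with covariance $\Gamma^-_{h-t}$. Therefore
\begin{equation}\label{e:bridge}
\Cov(U_t\,|\,U_h)=\big((\Gamma_t^+)^{-1}+(\Gamma^-_{h-t})^{-1}\big)^{-1},\quad 0<t<h.
\end{equation}
This matrix is at most $\Lambda_h$, and for $h/3\leq t\leq2h/3$ it is at least $\Lambda_{h/3}$.

\begin{lem}\label{l:dist}
For every subspace $\cS\subset L^2[0,\ell]$ of dimension at most $2d+1$ and every $u\in\bR^d$,
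\begin{equation}
\E\operatorname{dist}^2(u^\top U,\cS)\geq c\,\ell\,u^\top\Lambda_\ell u .
\end{equation}
\end{lem}
\begin{proof}
Let $n=2d+1$ and divide $[0,\ell]$ into $2n$ intervals of length $h$. Given the values of $U$ at the division points, its fluctuations on these intervals are independent and identically distributed bridges. Hence the covariance operator of $u^\top U$ dominates the direct sum of $2n$ copies of one operator $\mathcal C$. Projecting out $\cS$ lowers the trace of this sum by at most $n\|\mathcal C\|\leq n\tr\mathcal C$. So the expectation is at least $n\tr\mathcal C$. By \eqref{e:bridge}, $\tr\mathcal C\geq(h/3)\,u^\top\Lambda_{h/3}u$. Finally, $\Lambda_{h/3}\geq c\Lambda_\ell$ by repeated use of \eqref{e:green}.
\end{proof}

We turn to the penalty. Let $\cH=L^2([0,T];\bR^d)$ with norm $\|\cdot\|$, and write $\dot W(g)=\int_0^T\langle g_t,\di W_t\rangle$. For a Hilbert--Schmidt operator $\sB$ on $\cH$ let $(\sB\dot W)_t=\int_0^T\sB(t,s)\,\di W_s$, and let $I_2(\sB)$ be the double Wiener--It\^o integral of its kernel. Diagonalizing the symmetric part of $\sB$ one gets the standard bounds
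\begin{equation}\label{e:chaos}
\E I_2(\sB)^2\leq2\|\sB\|_{\rm HS}^2,\qquad \ln\E\ex^{I_2(\sB)}\leq2\|\sB\|^2_{\rm HS}\quad\text{if }\|\sB\|_{\rm HS}\leq1/4.
\end{equation}
If $\sB$ has finite rank, then $I_2(\sB)=\dot W(\sB\dot W)-\tr\sB$, where $\dot W$ is extended linearly to random elements of the range of $\sB$.

Take $P$ and $K$ from Lemma \ref{l:green} with $\ell=T$, and put $Q=T\Lambda_T$. Let $\sV$, $\sF$ and $\sK$ be the operators with kernels
\begin{equation}
\ex^{A(t-s)}\mathbb I(s<t),\qquad \ex^{At}P\ex^{-As},\qquad K(t-s).
\end{equation}
Then $U=\sV\dot W$, and $\sF$ has rank at most $d$. For every $H\in\bR^{d\times d}$,
\begin{equation}\label{e:VFK}
\sV=\sF+\sK,\qquad\tr(H\sF)=T\tr(HP),\qquad\|H\sK\|_{\rm HS}\leq C|H|_Q .
\end{equation}

\begin{lem}\label{l:pen}
Let $\Delta(H)=p_T(A+H)-p_T(A)-T\tr(HP)$. Then $\Delta(H)\leq C(|H|_Q+|H|_Q^2)$ for all $H$, and $\Delta(H)\geq-C|H|_Q$ if $|H|_Q\leq1/4$.
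\end{lem}
\begin{proof}
Let $\Pi$ be the orthogonal projection of $\cH$ onto the $d$-dimensional space of functions $\ex^{A^\top(T-t)}v$, $v\in\bR^d$. The vector $U_T$ is an invertible linear function of $\Pi\dot W$. Hence $Y=\sV(I-\Pi)\dot W$ is the bridge $U-\E(U|U_T)$, and \eqref{e:bridge} gives
\begin{equation}\label{e:Y}
\E\|HY\|^2=\|H\sV(I-\Pi)\|^2_{\rm HS}\leq|H|_Q^2 .
\end{equation}

By Girsanov's theorem, replacing $A$ by $A+H$ multiplies the law of $U$ by the density
\[
\exp\Big(I_2(H\sV)-\tfrac12\|HU\|^2\Big).
\]
Its conditional expectation given $U_T=y$ is, for almost all $y$, the ratio of the centred Gaussian densities with covariances $\Gamma_T^+(A+H)$ and $\Gamma_T^+(A)$. Integrating over $(I-\Pi)\dot W$, we see that this conditional expectation is the exponential of a quadratic polynomial in $y$ times a Laplace transform in $y$. The Laplace transform is finite almost everywhere, so by convexity it is finite and continuous everywhere. We may thus put $y=0$, that is $\Pi\dot W=0$, and obtain
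\begin{equation}
\ex^{p_T(A)-p_T(A+H)}=\E\exp\Big(I_2(\sB)-\tr(H\sV\Pi)-\tfrac12\|HY\|^2\Big),\qquad \sB=(I-\Pi)H\sV(I-\Pi).
\end{equation}
Now Jensen's inequality, \eqref{e:chaos} and \eqref{e:Y} yield
\begin{equation}
-2|H|_Q^2\leq p_T(A+H)-p_T(A)-\tr(H\sV\Pi)\leq\tfrac12|H|_Q^2 .
\end{equation}
The upper bound holds for all $H$, and the lower one for $|H|_Q\leq1/4$.

It remains to compare the traces. The operator $H\sV\Pi-H\sF=H\sK-H\sV(I-\Pi)$ has rank at most $2d$ and Hilbert--Schmidt norm at most $C|H|_Q$. So its trace is bounded in modulus by $C|H|_Q$.
\end{proof}

The last lemma will be used to decouple the explosive modes from $W$.

\begin{lem}\label{l:poly}
Let $\chi_n$ and $\delta_n$ be random vectors in $\bR^m$ with $\Law(\chi_n)\to N(0,I_m)$ and $\delta_n\to0$ in probability. Let $v_n$ be random polynomials on $\bR^m$ of bounded degree with values in Hilbert spaces. Suppose that $v_n$ is independent of $\chi_n$ and that $\P(v_n\equiv0)\to0$. Then
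\begin{equation}
\frac{\|v_n(\chi_n+\delta_n)-v_n(\chi_n)\|}{\|v_n(\chi_n)\|}\to0\quad\text{in probability.}
\end{equation}
\end{lem}
\begin{proof}
Normalize $v_n$ so that its largest coefficient has norm one. Then $v_n$ is Lipschitz on bounded sets, uniformly in $n$, so the numerator tends to zero.

Taking the scalar product with the largest coefficient, we get $\|v_n\|\geq|\pi_n|$, where $\pi_n$ belongs to a fixed compact set of non-zero real polynomials. If deterministic polynomials $\pi_n$ from this set converge to $\pi$, then $\pi_n(\chi_n)$ converges in law to $\pi(\chi)$ with $\chi$ standard Gaussian, and $\P(\pi(\chi)=0)=0$. By compactness and independence, the denominator is bounded away from zero in probability.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

We write $G=G_T$ and $L=L_T$.

\bigskip\noindent
\textit{Proof of Theorem \ref{t:G}.}
Let $Z^0$ be the compensated sum of the jumps of $Z$ with $1<|z|\leq\rho$, and put $\ell=T/k$. If the Gramians are computed with $\Sigma_\rho$ in place of $\Sigma$, they are at least $\kappa$ times the original ones. By \eqref{e:var} the same is true for $\Lambda_T$. We change coordinates so that $\Sigma_\rho=I$. Then $Z^0$ has unit covariance and jumps bounded by $\sqrt\ell$, and it suffices to show that $G\geq ck^{-\gamma}T\Lambda_T$ with probability at least $1-C/k$, in the notation of Section \ref{s:aux}.

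Write $X_t=X^1_t+\int_0^t\ex^{A(t-s)}\di Z_s^0$ and condition on $X^1$, which is independent of $Z^0$. Divide $[0,T]$ into intervals $I_1,\dots,I_k$ of length $\ell$. Let $\cS_i\subset L^2(I_i)$ be spanned by the constants, the coordinates of $X^1$ and the entries of $\ex^{At}$. By the Cayley--Hamilton theorem, $\dim\cS_i\leq2d+1$. Define matrices $R_i$ by
\[
u^\top R_iu=\operatorname{dist}^2(u^\top X|_{I_i},\cS_i),\quad u\in\bR^d.
\]
Then $G\geq R_1+\dots+R_k$.

Let $I_i=[a,a+\ell]$, and take $K$ from Lemma \ref{l:green} for this $\ell$. Modulo $\cS_i$, the function $u^\top X_t$ on $I_i$ is equal to each of the functions
\begin{equation}
\int_a^tu^\top\ex^{A(t-s)}\di Z^0_s\qquad\text{and}\qquad \xi_t=\int_{I_i}u^\top K(t-s)\,\di Z_s^0 .
\end{equation}
In particular, the $R_i$ are conditionally independent. The first of these functions has the same covariance as a shifted copy of $u^\top U$. So Lemma \ref{l:dist} gives $\E R_i\geq c\,\ell\Lambda_\ell$.

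The second function is an integral $\xi=\int_{I_i} g(s)\,\di Z^0_s$ of operators $g(s)\colon\bR^d\to L^2(I_i)$, and $\|g(s)\|_{\rm HS}^2\leq Cu^\top\Lambda_\ell u$ by \eqref{e:green}. The L\'evy measure $\nu^0$ of $Z^0$ satisfies $\int|z|^4\nu^0(\di z)\leq d\ell$. Hence
\begin{equation}
\E(u^\top R_iu)^2\leq\E\|\xi\|^4\leq3\big(\E\|\xi\|^2\big)^2+\int_{I_i}\!\int\|g(s)z\|^4\,\nu^0(\di z)\,\di s\leq C(\ell\,u^\top\Lambda_\ell u)^2 .
\end{equation}
Thus the independent matrices $(\ell\Lambda_\ell)^{-1/2}R_i(\ell\Lambda_\ell)^{-1/2}$ have means at least $cI$ and bounded second moments. Chebyshev's inequality gives
\begin{equation}\label{e:blocks}
\P\big(G\geq c\,T\Lambda_{T/k}\big)\geq1-C/k .
\end{equation}
By \eqref{e:green}, $\Lambda_{T/k}\geq ck^{-\gamma}\Lambda_T$, and the theorem follows.

For later use we note that the same argument, with $W$ in place of $Z^0$, proves \eqref{e:blocks} in the coordinates where $\Sigma=I$, for every $\nu$ and every $k$.
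\hfill$\Box$

\bigskip\noindent
\textit{Proof of Theorem \ref{t:main}.}
We argue along an arbitrary sequence of times $T\to\infty$ and of admissible $A$, $b$, $X_0$, $C_i$. Under \textbf{A}$_\nu$ the forms $u^\top\Sigma_\rho u$ increase to infinity on the unit sphere as $\rho\to\infty$, and by compactness they do so uniformly. We apply Theorem \ref{t:G}, choosing first $k$, then $\rho$, and then $T$ large. This gives
\begin{equation}\label{e:QG}
\e_T:=\sup_{H\neq0}\frac{|H|_Q}{|H|_G}\to0\quad\text{in probability.}
\end{equation}

We shall use the following remark several times. Let $\cS\subset\cH$ be a subspace of bounded dimension which is determined by $J$. Conditionally on $J$, the functional $\dot W$ is a standard Gaussian linear functional on $\cS$. Therefore
\begin{equation}\label{e:fd}
\sup_{g\in\cS,\ \|g\|\leq1}|\dot W(g)|=O_\P(1).
\end{equation}

\smallskip\noindent
\textit{Step 1. The score.}
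Write $X=x+\sV\dot W$, where $x$ is the solution of \eqref{e:X} with $W$ removed, and put
\begin{equation}
\zeta=x+\sF\dot W,\qquad\text{that is}\qquad \zeta_t=x_t+\ex^{At}\int_0^TP\ex^{-As}\di W_s .
\end{equation}
Then $X=\zeta+\sK\dot W$. With $M=S_T-AG$ we have
\[
l_T(A+H)-l_T(A)=\langle H,M\rangle-\tfrac12|H|^2_G .
\]
By \eqref{e:VFK},
\begin{equation}
\begin{aligned}
\langle H,M\rangle&=\dot W(Hx)+I_2(H\sV)-\langle H\bar X,W_T\rangle\\
&=\dot W(H\zeta^\circ)-T\tr(HP)+I_2(H\sK)-\big\langle H\,\overline{\sK\dot W},W_T\big\rangle .
\end{aligned}
\end{equation}
The norm $\|H\sK\dot W\|$ and the term $I_2(H\sK)$ are $O_\P(|H|_Q)$ by \eqref{e:chaos} and \eqref{e:VFK}. The last term is at most $T^{-1/2}|W_T|\,\|H\sK\dot W\|$. These bounds are uniform in $H$, as one sees by expanding $H$ in a basis that is orthonormal for $|\cdot|_Q$.

Define $M^\circ$ by $\langle H,M^\circ\rangle=\dot W(H\zeta^\circ)$. Using \eqref{e:QG} we obtain, uniformly in $H$,
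\begin{equation}\label{e:score}
\|H(X^\circ-\zeta^\circ)\|=o_\P(|H|_G),\qquad\langle H,M\rangle+T\tr(HP)=\langle H,M^\circ\rangle+o_\P(|H|_G).
\end{equation}
The coordinates of $H\zeta^\circ$ lie in the span of the constants, the coordinates of $x$ and the entries of $\ex^{At}$. Since $\|HX^\circ\|=|H|_G$, the remark \eqref{e:fd} gives $\langle H,M^\circ\rangle=O_\P(|H|_G)$ uniformly in $H$. In other words, $H^\circ=M^\circ G^{-1}$ satisfies $|H^\circ|_G=O_\P(1)$.

\smallskip\noindent
\textit{Step 2. The estimator.}
Let $\Psi(H)$ be the increment of the criterion \eqref{e:pen} from $A$ to $A+H$. By Lemma \ref{l:pen}, \eqref{e:QG} and \eqref{e:score}, uniformly over all $H\in\bR^{d\times d}$,
\begin{equation}
\Psi(H)\leq\tfrac12|H^\circ|_G^2-\tfrac12|H-H^\circ|_G^2+o_\P(1)\big(|H|_G+|H|_G^2\big).
\end{equation}
Since $|H^\circ|_Q\to0$ in probability, the lower bound of that lemma gives
\[
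\Psi(H^\circ)\geq\tfrac12|H^\circ|^2_G-o_\P(1).
\]
At the maximizer $\tilde H=\tilde A_T-A$ we have $\Psi(\tilde H)\geq\Psi(H^\circ)$. It follows first that $|\tilde H|_G=O_\P(1)$, and then that
\begin{equation}\label{e:Ht}
|\tilde H-H^\circ|_G\to0\quad\text{in probability.}
\end{equation}

For a path $\xi\in\cH$ with non-singular matrix $G(\xi)=\int_0^T\xi^\circ_t(\xi_t^\circ)^\top\di t$, let $e(\xi)=(e_1(\xi),\dots,e_q(\xi))$ be the Gram--Schmidt orthonormalization in $\cH$ of the functions $C_iG(\xi)^{-1}\xi^\circ$. For $\xi=X$ the Gram matrix of these functions is $D_TD_T^\top$. Hence $e_i(X)=H_iX^\circ$ with $|H_i|_G=1$, and $\mathbf t_i(\tilde A_T)=\langle H_iG,\tilde H\rangle$. By \eqref{e:score} and \eqref{e:Ht},
\begin{equation}\label{e:t}
\mathbf t_i(\tilde A_T)=\dot W(H_i\zeta^\circ)+o_\P(1),\qquad\|H_i\zeta^\circ-e_i(X)\|=o_\P(1).
\end{equation}

The frame $e(\xi)$ is stable in the following sense. For small $\e$,
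\begin{equation}\label{e:stable}
\|H(\xi^\circ-\xi'^\circ)\|\leq\e\|H\xi^\circ\|\ \text{ for all }H\qquad\text{implies}\qquad\|e_i(\xi)-e_i(\xi')\|\leq C\e .
\end{equation}
Indeed, a linear change of the paths and of the $C_i$ reduces the matter to $G(\xi)=I$. A triangular change of the $C_i$, which does not affect the frames, makes them orthonormal. In this situation \eqref{e:stable} is obvious.

If $P\neq0$, the frame in \eqref{e:t} still depends on $W$. The next two steps show that it essentially depends only on an initial piece of $W$, and that it is negligible on that piece.

\smallskip\noindent
\textit{Step 3. The initial segment.}
We claim that for each fixed $\ell>0$
\begin{equation}\label{e:init}
\sup_{H\neq0}\ |H|_G^{-2}\int_0^\ell|HX_t^\circ|^2\,\di t\to0\quad\text{in probability.}
\end{equation}
Fix $T_1\geq2\ell$, and let $P_1$ and $K_1$ be given by Lemma \ref{l:green} for the length $T_1$. On $[0,T_1]$ we have
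\begin{equation}
X_t=\ex^{At}y+Y_t,\qquad Y_t=K_1(t)X_0+\int_0^{T_1}K_1(t-s)\,\di Z_s,
\end{equation}
with a random vector $y$ in the range of $P_1$. Split $Z$ into a square integrable martingale and a process of finite variation. Since $b$ and $X_0$ are bounded and $T_1$ is fixed, \eqref{e:green} yields
\[
\|HY\|_{L^2[0,T_1]}=O_\P\big(|H|_{\Lambda_{T_1}}\big)=o_\P(|H|_G),
\]
uniformly in $H$.

The function $f(t)=H(\ex^{At}y-\bar X)$ solves a differential equation of order at most $d+1$ whose roots have non-negative real parts. Lemma \ref{l:kos}, applied to $f(T_1-\cdot)$, gives
\begin{equation}
\int_0^\ell|f|^2\,\di t\leq\frac{C\ell}{T_1}\int_0^{T_1}|f|^2\,\di t\leq\frac{C\ell}{T_1}\big(1+o_\P(1)\big)|H|_G^2 .
\end{equation}
As $HX^\circ=f+HY$ and $T_1$ is arbitrary, \eqref{e:init} follows. By a diagonal argument it also holds for some $\ell=\ell_T\to\infty$, which we now fix.

\smallskip\noindent
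\textit{Step 4. Decoupling.}
The idea is that the effect of $W$ after time $\ell$ on the explosive modes is hidden by the much larger effect of the moderate jumps. Choose $\rho=\rho_T\to\infty$ so slowly that
\begin{equation}\label{e:rho}
\rho^2/\ell\to0\qquad\text{and}\qquad\|\Sigma_\rho\|\,\e_T^2\to0\quad\text{in probability.}
\end{equation}
The smallest eigenvalue $\kappa$ of $\Sigma_\rho$ tends to infinity.

Let $Z^0$ now be the compensated sum of the jumps with $1<|z|\leq\rho$ that occur after time $\ell$. Let $x^1$ be the solution of \eqref{e:X} with both $W$ and $Z^0$ removed. It is independent of $(W,Z^0)$. Put $g(s)=P\ex^{-As}$ and
\begin{equation}
\chi=\int_0^\ell g\,\di W+\int_\ell^Tg\,\di Z^0,\qquad\delta=\int_\ell^Tg\,\di W,\qquad\xi_t(y)=x^1_t+\ex^{At}y .
\end{equation}
By \eqref{e:VFK},
\[
X_t=\xi_t(\chi+\delta)+\int_0^TK(t-s)\,\di(W_s+Z_s^0).
\]
After multiplication by $H$, the last term has norm $O_\P(\|\Sigma_\rho\|^{1/2}|H|_Q)$. By \eqref{e:rho} this is $o_\P(|H|_G)$, uniformly in $H$. Thus \eqref{e:stable} gives
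\begin{equation}\label{e:frame1}
e(X)-e\big(\xi(\chi+\delta)\big)\to0\quad\text{in probability.}
\end{equation}

Next we remove $\delta$. If $P=0$, there is nothing to do. Otherwise we pass to a subsequence on which the rank of $P$ is constant. The vectors $\chi$ and $\delta$ take values in the range of $P$, where the covariance
\begin{equation}
\Omega=\Cov(\chi)=\int_0^\ell gg^\top\di s+\int_\ell^Tg\,\Sigma_\rho\,g^\top\di s
\end{equation}
is non-singular. Since $\Cov(\delta)\leq\Omega/\kappa$, we have $\Omega^{-1/2}\delta\to0$ in probability.

Let $u^\top\Omega u=1$. For large $T$ we have $\kappa\geq1$, so $\int_0^T|g^\top u|^2\di s\leq1$. The exponents of $g$ have negative real parts, and Lemma \ref{l:kos} gives $|g(s)^\top u|^2\leq C/\ell$ for $\ell\leq s\leq T$. Thus $u^\top\chi$ has variance one and is the sum of a Gaussian variable and an independent compensated Poisson integral whose jumps are bounded by $C\rho/\sqrt\ell\to0$. By Lindeberg's theorem, $\Omega^{-1/2}\chi$ is asymptotically standard normal.

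Finally, $e_i(\xi(y))=v_i(y)/\|v_i(y)\|$, where $v_i$ is an $\cH$-valued polynomial of bounded degree whose coefficients depend only on $x^1$. To see this, replace the inverse of $G(\xi(y))$ by its adjugate, and use the determinantal formula for Gram--Schmidt orthogonalization. With probability tending to one $G(\xi(\chi+\delta))$ is non-singular, and then $v_i\not\equiv0$. We apply Lemma \ref{l:poly} to $v_i(\Omega^{1/2}\,\cdot)$. Together with \eqref{e:frame1} it gives
\begin{equation}\label{e:frame2}
e(X)-e^*\to0\quad\text{in probability,}\qquad\text{where } e^*=e(\xi(\chi)).
\end{equation}

\smallskip\noindent
\textit{Step 5. Conclusion.}
The functions $H_i\zeta^\circ$ and $e_i^*\mathbb I_{(\ell,T]}$ lie in one subspace of bounded dimension determined by $J$. Their difference tends to zero by \eqref{e:t}, \eqref{e:init} and \eqref{e:frame2}. So \eqref{e:fd} and \eqref{e:t} show that
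\begin{equation}
\mathbf t_i(\tilde A_T)=\int_\ell^T\langle e_i^*(t),\di W_t\rangle+o_\P(1),\quad i\leq q .
\end{equation}
The frame $e^*$ is determined by $J$ and $(W_t)_{t\leq\ell}$. Conditionally on these, the integrals form a centred Gaussian vector. Its covariance is the Gram matrix of the functions $e^*_i\mathbb I_{(\ell,T]}$, which tends to $I_q$ in probability. This proves the first assertion.

For \eqref{e:N}, take as contrasts the $d^2$ elementary matrices, ordered by decreasing column index. Then $\mathbf t(\tilde A_T)$ lists the entries of $\tilde HL$.
\hfill$\Box$

\bigskip\noindent
\textit{Proof of Corollary \ref{c:eff}.}
1. The assertion about $\tilde A_T$ follows from \eqref{e:N}. We prove the lower bound.

On bounded sets of matrices we have $\Lambda_T\geq\Lambda_1\geq cI$ for $T\geq1$, with $c$ depending on the set. Hence $G^{-1}\to0$ in probability by \eqref{e:QG}. Moreover, $\int_0^1|X_t|^2\di t=O_\P(1)$, and \eqref{e:init} with $\ell=1$ implies $\bar X^\top G^{-1}\bar X\to0$. These limits are uniform on bounded sets of $(A,b)$. So we can choose $\delta_T\to0$ such that
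\[
\delta_T^{-2}\big(\tr G^{-1}+\bar X^\top G^{-1}\bar X\big)\to0
\]
in probability, uniformly in the $\delta$-neighbourhood of $(A_0,b_0)$.

Give the entries of $(A,b)$ independent Gaussian priors centred at $(A_0,b_0)$ with variance $\delta_T^2$. The prior mass outside the neighbourhood tends to zero. By \eqref{e:lik} the posterior is Gaussian. Under it the rows of $A$ are independent, with a common precision matrix $G'$. Computing the Schur complement, we find
\begin{equation}
G\leq G'\leq G+\delta_T^{-2}\big(I+\bar X\bar X^\top\big).
\end{equation}
If $L'$ is the Cholesky factor of $G'$, then $L'^{-1}L\to I$ in probability. By Anderson's lemma, the posterior risk of any estimator is at least $\E\big(w(\cN L'^{-1}L)\,|\,X\big)$, with $\cN$ independent of $X$. This tends to $\E\,w(\cN)$. Since $w$ is bounded, the lower bound follows.

2. Fix $k$ and take $\rho=\e/\varphi_T$. Then $\rho^2\|\Sigma_\rho^{-1}\|\leq1/(c_0\bar\nu(\rho))\sim\e^\alpha T/c_0$, which is less than $T/k$ if $\e$ is small. Theorem \ref{t:G} gives $G\geq c'\varphi_T^{-2}I$ with probability at least $1-C/k$ for large $T$. Here $c'>0$ depends on $k$, $\nu$ and the bound on $|A|$. It remains to use \eqref{e:N}.
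\hfill$\Box$

\bigskip\noindent
\textit{Proof of Theorem \ref{t:mle}.}
Assume \textbf{A}$_\nu$, and let $A$ be non-explosive. Then $P=0$ and $\zeta=x$. The relations \eqref{e:QG} and \eqref{e:score} were proved without any bound on $b$ or $X_0$. Since $\hat A_T-A=MG^{-1}$, they give \eqref{e:Ht} and \eqref{e:t} for the MLE. By \eqref{e:stable} and \eqref{e:fd},
\[
\mathbf t_i(\hat A_T)=\dot W(e_i(x))+o_\P(1).
\]
Given $J$, the variables $\dot W(e_i(x))$ are independent and standard normal. This proves the sufficiency.

For the converse, suppose that $\int\langle u,z\rangle^2\nu(\di z)<\infty$ for some $u\neq0$. Take $A=0$ and $X_0=0$, and choose $b$ so that $u^\top Z$ is centred. Then $u^\top Gu=O_\P(T^2)$. If $u_j$ is the last non-zero coordinate of $u$, then $u^\top Gu\geq L_{jj}^2u_j^2$. Hence $a_T=T/(2L_{jj})$ is bounded away from zero in probability.

We use time reversal. The processes $W_T-W_{T-t}$ and $Z_T-Z_{(T-t)-}$ have the same joint law as $W$ and $Z$. The reversal leaves $G$ unchanged. It exchanges forward and backward It\^o integrals and changes their sign, so it turns $M=\int_0^T\di W_t(Z_t^\circ)^\top$ into $-M-TI$.

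Consequently, the $j$th diagonal entry of $(\hat A_T-A)L=M(L^\top)^{-1}$ has the form $s_T-a_T$, where $(s_T,a_T)$ and $(-s_T,a_T)$ have the same law. Suppose that this entry is asymptotically standard normal. Then $s_T$ and $a_T$ are tight, and
\begin{equation}
\E\big[\arctan(s_T+a_T)-\arctan(s_T-a_T)\big]=-2\,\E\arctan(s_T-a_T)\to0 .
\end{equation}
This forces $a_T\to0$ in probability, a contradiction.
\hfill$\Box$

\bigskip\noindent
\textit{Proof of Example \ref{x:mle}.}
For large $T$ we have $P=I$. By \eqref{e:score},
\[
(\hat A_T-A)L=-T(L^\top)^{-1}+O_\P(1).
\]
Write $X_t=\ex^{\lambda t}y+Y_t$, with a random vector $y$ and $Y_t=-\int_t^T\ex^{\lambda(t-s)}\di Z_s$. In reversed time, the coordinates of $Y$ are ergodic scalar Ornstein--Uhlenbeck processes started at zero. By \cite[Theorem 2.5]{GPR}, their squared $L^2$-norms divided by $T^{2/\alpha}$ converge in law.

A unit vector $u$ orthogonal to $y$ therefore satisfies $u^\top Gu\leq\|Y\|^2=O_\P(T^{2/\alpha})$. Hence $T|L^{-1}|$ is at least of order $T^{1-1/\alpha}$, which tends to infinity.
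\hfill$\Box$

\bigskip\noindent
\textit{Proof of Theorem \ref{t:cons}.}
\textit{Necessity.} Let $\dim\cV\leq d-2$, and let $\mathcal E$ be a plane orthogonal to $\cV$. Take $b=0$, and let $A$ be the orthogonal projection onto $\mathcal E$. For a unit vector $v\in\mathcal E$ put $A_v=A-2vv^\top$. Under $A$ and under all $A_v$, the component of $X$ orthogonal to $\mathcal E$ has the same law and is independent of the component in $\mathcal E$. So we consider only the latter.

Under $A$ this component is $\int_0^t\ex^{t-s}\di W_s$ with a planar Brownian motion $W$. Let $\eta=\int_0^\infty\ex^{-s}\di W_s$. Gaussian regression on $\eta$ gives
\begin{equation}\label{e:reg}
\int_0^t\ex^{t-s}\di W_s=2\sinh(t)\,\eta+Y_t,
\end{equation}
where $Y$ is independent of $\eta$ and has covariance $\frac12\ex^{-(t-s)}(1-\ex^{-2s})I$ for $s\leq t$. Thus $Y$ is an Ornstein--Uhlenbeck process with drift matrix $-I$, started at zero.

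Now condition on the line through $\eta$, and let $v\in\mathcal E$ be a unit normal to it. The coordinate of $X$ along $v$ is an Ornstein--Uhlenbeck process with drift $-1$, exactly as under $A_v$. The coordinate along the line is independent of it and has the form \eqref{e:reg}, again as under $A_v$. The only difference is that the scalar coefficient of $2\sinh t$ has a density proportional to $|r|\ex^{-r^2}$ instead of $\ex^{-r^2}$.

Hence the conditional law of the whole path $(X_t)_{t\geq0}$ is absolutely continuous with respect to its law under $A_v$. An estimator that is consistent at every $A_v$ therefore converges, under $A$, to the random matrix $A_v$. Since $|A_v-A|=2$, it is not consistent at $A$.

\smallskip\noindent
\textit{Sufficiency.} In this part constants may depend on $A$, $b$ and $\nu$. We first estimate $A$ on $\cV$, using rare bursts of jumps in place of large jumps.

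Choose a basis $z_1,\dots,z_p$ of $\cV$ in the support of $\nu$. There is $C_0$ such that, for all $j$ and all integers $m\geq1$, the event
\begin{equation}\label{e:burst}
\|J-mz_j\mathbb I_{[1,2]}\|_{L^2[0,2]}\leq C_0
\end{equation}
has positive probability. Indeed, fix $\e<\min_j|z_j|$. With positive probability there are exactly $m$ jumps larger than $\e$, all as close as we like to $z_j$ and to time $1$. The rest of $J$ is independent of these jumps, and its law does not depend on $m$.

Let $m=m_T\to\infty$ so slowly that, with probability tending to one, for each $j$ the increments of $J$ show the pattern \eqref{e:burst} on some interval $[2i,2i+2]\subset[0,T]$. Let $\mathcal I$ be the union over $j$ of the first such intervals. On the $j$th interval, with time counted from its left end $s$,
\begin{equation}\label{e:window}
X_{s+t}=\ex^{At}X_s+m\,\ex^{A(t-1)}z_j\mathbb I(t\geq1)+R_t .
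\end{equation}
Conditionally on $J$ the process $R$ is adapted, and its $L^2$-norm is $O_\P(1)$.

Let $(\check A,\check b)$ maximize the log-likelihood \eqref{e:lik}, with the integrals restricted to $\mathcal I$, minus $|A|^2$. Put $H=\check A-A$ and $f=\check b-b+HX$ on $\mathcal I$. By \eqref{e:window}, $f-HR$ lies in a space of bounded dimension determined by $J$. Comparing the maximum with the value at the true parameter and using \eqref{e:fd}, we get
\begin{equation}
\tfrac12\|f\|^2+|A+H|^2-|A|^2\leq O_\P(1)\big(\|f\|+|H|\big).
\end{equation}
Hence $\|f\|+|H|=O_\P(1)$.

Consider the distance of $H\ex^{A(t-1)}z_j\mathbb I(t\geq1)$ from the functions whose coordinates are combinations of $1$ and the entries of $\ex^{At}$. It is a seminorm in $H$, and it vanishes only if $Hz_j=0$, because those functions are continuous. So it is at least $c|Hz_j|$. Now \eqref{e:window} gives $Hz_j=O_\P(1/m)$. If $\cV=\bR^d$, the proof is complete.

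Let $\dim\cV=d-1$, and let $u$ be a unit normal to $\cV$. It remains to estimate $Au$. Choose $T_1\to\infty$ so slowly that $\ex^{T_1^2}(1+\sup_{t\leq T_1}|J_t|)=o_\P(m)$. Then $\|X\|_{L^2[0,T_1]}=o_\P(m)$ for every $(A,b)$. From now on, norms and centring refer to $[0,T_1]$. With $y=u^\top X$ put
\begin{equation}
\check a=\|y^\circ\|^{-2}\int_0^{T_1}y^\circ_t\big(\di X^c_t-\check A(I-uu^\top)X_t\,\di t\big).
\end{equation}
By the Brownian version of \eqref{e:blocks} with $k=\lfloor T_1\rfloor$, we have $\|y^\circ\|^2\geq cT_1$ with probability tending to one. Since $H(I-uu^\top)=O_\P(1/m)$, it follows that
\[
\check a-Au=\|y^\circ\|^{-2}\int_0^{T_1}y_t^\circ\,\di W_t+o_\P(1).
\]
Put $r_t=y_t-t^{-1}\int_0^ty_s\,\di s$. Differentiation with respect to $T_1$ gives the recursive residual identities
\begin{equation}
\|y^\circ\|^2=\int_0^{T_1}r_t^2\,\di t,\qquad\int_0^{T_1}y_t^\circ\,\di W_t=\int_0^{T_1}r_t\,\di W_t-\int_0^{T_1}r_t\frac{W_t}{t}\,\di t .
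\end{equation}
The integral of $r$ with respect to $W$ is $o_\P(\|y^\circ\|^2)$ by the law of large numbers for martingales. The last integral is $O_\P(1+\|y^\circ\|\sqrt{\ln T_1})$, by the Cauchy--Schwarz inequality on $[1,T_1]$. Thus $\check a\to Au$ in probability, and $\check A(I-uu^\top)+\check au^\top$ is consistent.
\hfill$\Box$

\end{document}
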